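\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem*{maintheoremrepeat}{Theorem~\ref*{thm:main}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Algebraic hypersurfaces of constant mean curvature in $\R^4$}
\author{Claude}
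\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every connected component of a regular algebraic hypersurface in $\R^4$ with nonzero constant mean curvature is a round sphere or a round cylinder. This answers a question of Barbosa and do Carmo in the first dimension beyond their theorem on surfaces, with no restriction on the degree. More generally, every embedded semialgebraic end of nonzero constant mean curvature in $\R^4$ is contained in a round cylinder.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Round spheres and round cylinders are quadrics of constant mean curvature. The next examples, Delaunay's surfaces of revolution, are already transcendental. Barbosa and do Carmo proved that the quadrics are the only regular algebraic examples in $\R^3$ with nonzero mean curvature, and they asked what happens in higher dimensions. In this paper we answer their question in $\R^4$.

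The mean curvature of a hypersurface with unit normal $\nu$ is $H=\operatorname{div}\nu$, the sum of its principal curvatures. When $H$ is a nonzero constant, we normalize it to be $1$ by a dilation and a choice of normal. We write $S^k(r)$ for the sphere of radius $r$ in $\R^{k+1}$.

\begin{definition}
A \emph{regular algebraic hypersurface} in $\R^{n+1}$ is the zero set of a real polynomial whose gradient vanishes nowhere on that set. For $1\le k<n$, a \emph{round cylinder of type $k$} is a hypersurface congruent to $S^k(r)\times\R^{n-k}$. It has $H=1$ when $r=k$.
\end{definition}

The question, raised in \cite{BdC} and taken up in \cite{BFH}, is whether spheres and round cylinders are the only regular algebraic hypersurfaces with nonzero constant mean curvature. Our result applies to the larger class of semialgebraic hypersurfaces, and hence to each connected component separately.

\begin{maintheorem}\label{thm:main}
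Let $M\subseteq\R^4$ be a connected, embedded, semialgebraic $C^2$ hypersurface with nonzero constant mean curvature.
\begin{enumerate}
\item If $M$ is closed in $\R^4$, then it is congruent to $S^3(r)$, $S^2(r)\times\R$ or $S^1(r)\times\R^2$.
\item If $M$ is an unbounded, relatively closed subset of the complement of a closed ball, then it is contained in a round cylinder.
\end{enumerate}
\end{maintheorem}

The theorem for surfaces was extended to globally subanalytic surfaces by Barbosa, Birbrair, do Carmo and Fernandes \cite{BBCF}, and to certain singular surfaces by Sampaio \cite{Sampaio}. In higher dimensions, the earlier results known to us restrict the degree. Perdomo and Tkachev excluded cubic hypersurfaces \cite{PT}. Barreto, Fontenele and Hartmann excluded regular hypersurfaces of odd degree and classified those of degree at most three \cite{BFH}.

In $\R^3$, a properly embedded annular end converges exponentially to a Delaunay surface \cite{KKS}, and exponential decay is very restrictive for an algebraic function. In $\R^4$ an end may instead resemble a tube around a minimal surface. Such tubes are approximate solutions of the equation $H=1$, as in the work of Mahmoudi, Mazzeo and Pacard \cite{MMP}. Their deviation from a cylinder decays only like a power of the distance. Algebraic minimal surfaces are also abundant, since every algebraic curve in $\C^2=\R^4$ is one. The main task is therefore to exclude, for example, an algebraic end that follows the curve $zw=1$.

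Section~\ref{sec:limits} reduces Theorem~\ref{thm:main} to ends of this kind. A limit of translates of a polynomial, with centers going to infinity, has a translation symmetry. Bruce and Dor-On proved this for polynomial ideals and used it to lower the dimension \cite[Lemma~3.4]{BD}. We need a real version that also allows magnification. It gives a curvature bound and shows that every limit at infinity is a round cylinder. A linearization argument then settles the ends of type $2$ and shows that the axis of an end of type $1$ converges to a plane.

We study the remaining ends through their asymptotic expansions. The coefficients are Laurent polynomials in a coordinate $t$ on the circle of the tube, and the obstructions appear when $t$ is complex and large. Section~\ref{sec:null} introduces coordinates adapted to this range. They give a Euclidean form of the light-cone description of membranes due to Bordemann and Hoppe \cite{BH}. A residue computation shows that the core of the tube must be a complex curve to high order. In Section~\ref{sec:complex} we treat such a core, with leading term $w=cz^a$. One part of the expansion sums to a hypergeometric function, which is transcendental unless $a$ is an integer. When $a$ is an integer, a later part satisfies a differential equation with no algebraic solution.

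The proof uses the dimension both in the curvature bound and in the convergence of the axis. It does not settle the question in $\R^5$ or higher.

\section{Preliminaries}\label{sec:prelim}

We collect the facts needed to take limits of hypersurfaces and to extract algebraic functions from asymptotic expansions. Hypersurfaces of constant mean curvature are real analytic. A connected one that contains an open piece of a cylinder is therefore contained in that cylinder.

\subsection{Semialgebraic sets and smooth limits}

We refer to \cite{BCR} for the following facts. A positive semialgebraic function of $\tau$ is asymptotic to $C\tau^\alpha$ as $\tau\to\infty$. A bounded one has a limit, and its derivative is $o(1/\tau)$. Every unbounded semialgebraic set contains an \emph{arc}, by which we mean a semialgebraic curve $b(\tau)$ with $|b(\tau)|=\tau$. The unit vector $\lim b(\tau)/\tau=\lim b'(\tau)$ is its \emph{direction}. For large $R$, the part of a semialgebraic set in $\{|p|>R\}$ is semialgebraically homeomorphic to a product $L\times(R,\infty)$, with $|p|$ as the second coordinate. Its components are the \emph{ends} of the set. By Crofton's formula, an embedded semialgebraic hypersurface in $\R^{n+1}$ has area at most $Cr^n$ in each ball of radius $r$.

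We also use the standard compactness theorem for immersions \cite{Breuning}, together with elliptic estimates. Let $M_j\ni0$ be hypersurfaces of constant mean curvature, properly immersed in balls that exhaust $\R^{n+1}$. Suppose that their areas and second fundamental forms are bounded on each fixed ball, uniformly in $j$. Then a subsequence converges to a connected, properly immersed hypersurface $M_\infty\ni0$. Convergence means that each relatively compact open subset of $M_\infty$ embeds in $M_j$ for large $j$, and that the resulting maps to $\R^{n+1}$ converge smoothly to the immersion of $M_\infty$.

\begin{definition}
Let $M$ be a hypersurface with $H=1$, properly immersed in $\R^{n+1}$ or in the complement of a closed ball. We call $M$ \emph{tame} if it lies in the zero set of a nonzero polynomial and, outside some ball, its second fundamental form and its areas in unit balls are bounded. A \emph{limit at infinity} of $M$ is a limit of translates $M-b_j$, where $b_j\in M$ and $|b_j|\to\infty$.
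\end{definition}

The image of a properly immersed hypersurface contained in the zero set of a nonzero polynomial is semialgebraic. To see this, stratify the zero set, within the ambient open set, into finitely many connected smooth semialgebraic pieces. The image meets each $n$-dimensional stratum in an open and closed subset, so it is the closure of the $n$-dimensional strata that it contains. When $H=1$, the normal is determined by the mean curvature vector. The normal, the second fundamental form and its derivatives are thus semialgebraic on a dense part of the image.

\subsection{Algebraic series}

\begin{lemma}\label{lem:coefficients}
Let $E_0\subseteq E$ be fields of characteristic zero. If $\sum_jF_j\rho^j\in E((\rho))$ is algebraic over $E_0((\rho))$, then every $F_j$ is algebraic over $E_0$.
\end{lemma}
\begin{proof}
By the Newton--Puiseux theorem, a polynomial over $E_0((\rho))$ has all its roots in $\bigcup_n\overline{E_0}((\rho^{1/n}))$.
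\end{proof}

Let $F(t,x)$ be an algebraic function, analytic for $t$ in an interval of the unit circle and for large $x$ in a sector of $\R^2$. Near a generic point $(t_0,x_0)$, Puiseux's theorem with parameters gives an integer $N$ such that $F(t,\rho^{-N}x)$ is holomorphic in $(t,x,\rho)$, apart from a pole along $\rho=0$. Hence
\begin{equation}\label{eq:expansion}
 F=\sum_dF_d(t,x),\qquad d\in\tfrac1N\Z\ \text{ bounded above},
\end{equation}
where $F_d$ is a holomorphic germ at $(t_0,x_0)$, homogeneous of degree $d$ in $x$. Each $F_d$ is algebraic by Lemma~\ref{lem:coefficients}.

Let $\cR$ be the integral domain of all formal sums \eqref{eq:expansion} with such components. The largest $d$ with $F_d\ne0$ is $\deg F$, and that $F_d$ is the \emph{leading component}. We put $\deg0=-\infty$. Power series in elements of negative degree converge in $\cR$.

Differentiation in $x$ lowers the degree. In particular, a nonzero algebraic function on $\R$ or $\R^2$ cannot satisfy $\Delta F=cF$ with $c\ne0$.

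\section{Limits at infinity}\label{sec:limits}

Throughout this section, $M\subseteq\R^4$ is an embedded semialgebraic hypersurface with $H=1$, closed in the complement of a closed ball. We show that each of its ends either lies in a cylinder or is a tube whose axis converges to a plane.

\subsection{Splitting and a curvature bound}

The first lemma adapts the translation lemma of \cite{BD} to magnified hypersurfaces.

\begin{lemma}\label{lem:split}
Let $M'$ be an immersed hypersurface in the zero set of a nonzero real polynomial $P$. Suppose that $(M'-b_j)/r_j$ converges to $M_\infty$, where $|b_j|\to\infty$ and $0<r_j\le1$. Then $M_\infty$ lies in the zero set of a nonzero polynomial and splits as $\Sigma\times\R e$ for a unit vector $e$. If $r_j=1$ and the $b_j$ lie on an arc, we may take $e$ to be its direction.
\end{lemma}
\begin{proof}
After passing to a subsequence, the polynomials $P(b_j+r_j\,\cdot)$ converge projectively to some $Q\ne0$, which vanishes on $M_\infty$. Curve selection gives an arc $b(\tau)$ and a semialgebraic function $0<r(\tau)\le1$ along which the projective limit is again $Q$. In the last case of the statement, use the given arc and $r=1$. Let $e$ be the direction of the arc.

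Fix $\ell\in\R$ and put $\tau'=\tau+\ell r(\tau)$. Since $b'\to e$ and $r'\to0$,
\[
 b(\tau')=b(\tau)+r(\tau)(\ell e+o(1)),\qquad r(\tau')/r(\tau)\to1.
\]
Thus $Q(\cdot+\ell e)$ is proportional to $Q$. Their terms of highest degree agree, so they are equal. The zero set of $Q$ has no interior, and therefore $e$ is everywhere tangent to $M_\infty$. The flow of $e$ on this complete hypersurface gives the splitting.
\end{proof}

\begin{lemma}\label{lem:curvature}
The hypersurface $M$ is tame.
\end{lemma}
\begin{proof}
Only the bound on the second fundamental form $A$ needs proof. Suppose that $|p_j|\to\infty$ and $|A|(p_j)\to\infty$. Let $b_j$ maximize $(1-|p-p_j|)|A|(p)$ over $p\in M$ with $|p-p_j|\le1$, and put $r_j=1/|A|(b_j)$. The hypersurfaces $(M-b_j)/r_j$ have $|A|\le2$ on balls whose radii tend to infinity. By Lemma~\ref{lem:split}, a subsequence converges to $\Sigma\times\R$, where $\Sigma$ is a nonflat minimal surface in $\R^3$.

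Two sheets of a limit of embedded hypersurfaces cannot cross. By the maximum principle, sheets of $\Sigma$ that meet must coincide. Its image is therefore a connected, properly embedded, semialgebraic minimal surface. Almost every fiber of its Gauss map has a bounded number of points, so its total curvature is finite. Such a surface is conformally a compact surface with finitely many punctures, and its ends are graphs of functions $\alpha\log|x|+O(1)$ over a common plane \cite{Osserman,Schoen}. Semialgebraicity forces $\alpha=0$ at each end. The height is then a bounded harmonic function, hence constant. This contradicts nonflatness.
\end{proof}

\subsection{The axis of an end}

Let $E\subseteq\R^{n+1}$ be tame, with $n\le3$, and suppose that all its limits at infinity cover round cylinders of one type $k$. Far from the origin, $n-k$ principal curvatures are close to $0$ and the others are close to $1/k$. Let $\Pi(p)$ be the orthogonal projection of $\R^{n+1}$ onto the span of the principal directions of the first group. Define
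\[
 c(p)=p-k\nu(p),\qquad \eps=|d\Pi|+|(1-\Pi)\,dc|.
\]
Then $\eps\to0$ at infinity. On a connected open set where $\eps=0$, both $\Pi$ and $(1-\Pi)c$ are constant, so that set lies in a cylinder.

\begin{proposition}\label{prop:axis}
If $n-k=1$, then $\eps$ vanishes outside a ball. If $n-k=2$ and $E$ is embedded, then $\eps(p)=o(1/|p|)$.
\end{proposition}
\begin{proof}
The function $m(\tau)=\sup_{|p|>\tau}\eps(p)$ is semialgebraic, and we may assume that it is positive. Choose an arc in $E$ with $\eps(b(\tau))\ge m(\tau)/2$. Since $m$ is asymptotic to a power, $\eps\le3\eps(b(\tau))$ on any ball of fixed radius about $b(\tau)$ once $\tau$ is large. Take $b_j=b(\tau_j)$ such that $E-b_j$ converges to a finite cover $S\times\R^{n-k}$ of a cylinder, and put $\eps_j=\eps(b_j)$.

Let $Z_j$ be the cylinder of radius $k$ whose axis passes through $c(b_j)$ parallel to the range of $\Pi(b_j)$. At bounded intrinsic distance $\ell$ from $b_j$, integration gives
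\[
 |\Pi-\Pi(b_j)|\le3\eps_j\ell,\qquad
 |(1-\Pi(b_j))(c-c(b_j))|\le C\eps_j(1+\ell)^2,
\]
with $C$ independent of $\ell$ and $j$. Thus $E$ is the normal graph of a function $U_j$ over increasing parts of the cover of $Z_j$, with $|U_j(y,x)|\le C\eps_j(1+|x|)^2$. By elliptic estimates, a subsequence of $U_j/\eps_j$ converges smoothly to a solution of the Jacobi equation
\[
 \Delta_xU+\Delta_SU+k^{-1}U=0,\qquad |U|\le C(1+|x|)^2.
\]
Each $U_j/\eps_j$ satisfies a nonzero polynomial equation of bounded degree, with coefficients in a fixed finite-dimensional space of polynomial functions on the cylinder. Normalizing the coefficients and passing to a limit shows that $U$ is algebraic.

Expand $U$ in eigenfunctions of $-\Delta_S$. The coefficients for eigenvalues greater than $1/k$ vanish, by the growth bound and the Fourier transform. The finitely many remaining coefficients are linear combinations of functions $U(y_i,\cdot)$ at generic points $y_i$, so they are algebraic. Those for eigenvalues less than $1/k$ therefore vanish, by the last remark of Section~\ref{sec:prelim}. We obtain
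\[
 U(y,x)=\langle h(x),y/k\rangle,
\]
where $h:\R^{n-k}\to\R^{k+1}$ is a harmonic polynomial map of degree at most two.

The tube of radius $k$ about the graph of $\eps_jh$ agrees with $E$ to order $o(\eps_j)$, with all derivatives, on compact sets. On this tube, $c$ is the foot point on the graph and $\Pi$ projects onto the tangent space of the graph. Hence $(1-\Pi)dc=o(\eps_j)$ on $E$, and $d\Pi/\eps_j$ converges to the tensor determined by $\nabla^2h$. Since $\eps(b_j)=\eps_j$, it follows that $\nabla^2h\ne0$. This is impossible for a harmonic function of one variable.

Suppose that $n-k=2$. By Lemma~\ref{lem:split}, the direction $e$ of the arc is parallel to the limiting axis. A nonzero real symmetric $2\times2$ matrix of trace zero is invertible, so $\nabla^2h(e,\cdot)\ne0$. Consequently,
\[
 \eps_j\le C\,\bigl|(\Pi\circ b)'(\tau_j)\bigr|=o(1/\tau_j),
\]
because $\Pi\circ b$ is bounded and semialgebraic. As $m$ is asymptotic to a power, $m(\tau)=o(1/\tau)$.
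\end{proof}

\begin{lemma}\label{lem:cylinders}
Every limit at infinity of $M$ covers a round cylinder.
\end{lemma}
\begin{proof}
Write the limit as $\Sigma\times\R$, where $\Sigma$ is a connected tame surface in $\R^3$. Suppose that $\Sigma$ is not compact. By Lemma~\ref{lem:split}, each of its limits at infinity is the product of a line and a curve of curvature one. Proposition~\ref{prop:axis} and analyticity show that $\Sigma$ covers a cylinder.

Suppose that $\Sigma$ is compact. Cross-sections of the translates of $M$ give closed embedded surfaces $\Sigma_j$ converging smoothly to $\Sigma$. We apply the argument of Montiel and Ros \cite{MR}. The outward normals converge to $\nu$, as one sees at a farthest point. By Minkowski's formula, the enclosed volumes converge to $\frac13\int_\Sigma\langle p,\nu\rangle=\frac23|\Sigma|$. Each enclosed point lies on an inward normal segment of length at most $1/\kappa_1$, where $\kappa_1\ge\kappa_2$ are the principal curvatures. In the limit,
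\[
 \tfrac23|\Sigma|\le\int_\Sigma\int_0^{1/\kappa_1}(1-r\kappa_1)(1-r\kappa_2)\,dr
 \le|\Sigma|\int_0^2(1-r/2)^2\,dr=\tfrac23|\Sigma|.
\]
Equality forces $\kappa_1=\kappa_2$, so $\Sigma$ is a round sphere.
\end{proof}

Write points of $\R^4$ as $(x,y)\in\R^2\times\R^2$. Put $w=y_1+iy_2$, and regard the $y$-component $\nu_y$ of the normal as a complex number in the same way.

\begin{definition}\label{def:sector}
A \emph{tubular sector} is a piece of an algebraic hypersurface with $H=1$ that is analytically parametrized by $x$ and $t=\overline{\nu_y}/|\nu_y|$. Here $t$ ranges over an interval of the unit circle and $x$ over a sector at infinity in $\R^2$. We require that $w=o(|x|)$ and $|\nu_y|\to1$ as $|x|\to\infty$.
\end{definition}

\begin{proposition}\label{prop:ends}
Each end of $M$ lies in a round cylinder or, after a rotation, contains a tubular sector.
\end{proposition}
\begin{proof}
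By Lemma~\ref{lem:cylinders} and connectedness, the largest principal curvature on an end $E$ tends either to $1/2$ or to $1$. In the first case Proposition~\ref{prop:axis} places $E$ in a cylinder. In the second it gives $|d\Pi|=o(1/|p|)$.

The product structure of the end joins any two points of $E\cap\{|p|=\tau\}$ by a semialgebraic path of bounded complexity in that set. Such a path has length $O(\tau)$. Since $\Pi$ converges along an arc, it therefore converges along the whole end. Rotate so that its limit projects onto the $x$-plane. Then $|\nu_y|\to1$. By Lemma~\ref{lem:split}, every arc in $E$ has its direction in the $x$-plane, so $w=o(|x|)$. Smooth convergence to cylinders now shows that $p\mapsto(t,x)$ is a proper local diffeomorphism over $S^1\times\{|x|>R\}$ for large $R$. A branch of its inverse is a tubular sector.
\end{proof}

\section{Null coordinates on a tubular sector}\label{sec:null}

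Fix a tubular sector. We write its equation in a family of complex coordinate systems and derive a first restriction on its core. Scalar products are extended complex bilinearly, and repeated indices are summed.

\subsection{The equation}

Put $s=y_1-iy_2$, and treat $w,s,x$ as independent complex coordinates. The metric is $dw\,ds+dx\cdot dx$. The function $v=ds(\nu)$ equals $\overline{\nu_y}$ at real points. Where $v\ne0$, the complexified hypersurface is locally a graph $w=\psi(s,x)$, and $\psi_s=-t^{-2}$.

Given a function $h(\xi)$ of two variables, introduce coordinates $(\chi,s,\xi)$ by
\begin{equation}\label{eq:coordinates}
 x=\xi-\tfrac s2\nabla h,\qquad w=\chi+h-\tfrac s4\nabla h\cdot\nabla h.
\end{equation}
Differentiation shows that the metric becomes $d\chi\,ds+g_{ij}\,d\xi_i\,d\xi_j$, with volume density proportional to $J$, where
\[
 B=\tfrac12\nabla^2h,\qquad g=(1-sB)^2,\qquad J=\det(1-sB).
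\]
The unit normal of a graph $\chi(s,\xi)$ is $v(\partial_s-\chi_s\partial_\chi-\frac12g^{ij}\chi_j\partial_i)$. The conditions that it have length one and divergence one are
\[
 v^{-2}=-\chi_s+\tfrac14g^{ij}\chi_i\chi_j,\qquad
 \partial_s(Jv)-\tfrac12\partial_i(Jvg^{ij}\chi_j)=J.
\]

We next take a Legendre transform in $s$. Define $t$ by $\chi_s=-t^{-2}$, and regard
\[
 u=t\chi+s/t-2
\]
as a function of $(t,\xi)$. With $\theta=t\partial_t$, we have
\begin{equation}\label{eq:legendre}
 s=t\sigma,\qquad \sigma=1-\tfrac12(\theta-1)u,\qquad
 \chi=\frac{2+u-\sigma}t,\qquad s_t=1-\tfrac12(\theta^2-1)u.
\end{equation}
From now on $\partial_i$ is taken at fixed $t$. The former derivative $\chi_i$ equals $\partial_iu/t$, and the equation becomes
\begin{equation}\label{eq:main}
 \partial_t(tJV)+(\partial_i\sigma)\,\theta X^i=s_t\,(J+\partial_iX^i),
\end{equation}
where
\[
 V=v/t=\bigl(1+\tfrac14g^{ij}\partial_iu\,\partial_ju\bigr)^{-1/2},\qquad
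 X^i=\tfrac12JVg^{ij}\partial_ju.
\]

For $h=0$ we take $t$ as in Definition~\ref{def:sector}. The resulting function $u^0=2\operatorname{Re}(tw)-2$ is algebraic, real at real points, and $o(|x|)$. Fix $(t_0,x_0)$ and $N$ for which it has an expansion in $\cR$. Its degree is less than one. If $u^0=0$, then $ws=1$ and the sector lies in a cylinder.

Call $h\in\cR$ \emph{admissible} if it is independent of $t$ and has degree less than one.

\begin{lemma}\label{lem:change}
To each admissible $h$ one can assign a solution $u^h\in\cR$ of \eqref{eq:main}, of degree less than one and equal to $u^0$ for $h=0$, with the following properties.
\begin{enumerate}
\item If $h'\ne h$, then $u^{h'}-u^h+t(h'-h)$ has degree less than $\deg(h'-h)$.
\item The series $u^h$ is algebraic over $K(t)$, where $K=\C(\xi,h,\nabla h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $h$ have finitely many components. On the hypersurface, $s$ and $w$ have degree less than one, while $\nabla\psi=\nabla u^0/t$ and $\nabla h$ have negative degree. By \eqref{eq:coordinates},
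\begin{equation}\label{eq:chi}
 \chi(s,\xi)=\psi(s,\xi-\tfrac s2\nabla h)-h+\tfrac s4\nabla h\cdot\nabla h.
\end{equation}
Hence $\chi_s-\psi_s$ has negative degree, and $\xi-x$ has degree less than one. After scaling $x$ and $\xi$ by $\rho^N$, the change from the old variables $(t,x)$ to the new ones $(t,\xi)$ is holomorphic in $\rho$ and is the identity at $\rho=0$. This fixes the sign of the new $t$. The inverse function theorem gives an algebraic function $u^h$ with an expansion in $\cR$ of degree less than one.

Now vary $h$ in the direction $\delta$. The variation of the Legendre transform $u^h/t$ at fixed $(t,\xi)$ equals the variation of $\chi$ at fixed $(s,\xi)$. By \eqref{eq:chi}, this is
\[
 -\delta-\tfrac s2(\nabla\psi-\nabla h)\cdot\nabla\delta.
\]
The second term has degree less than $\deg\delta$. Integration along the segment from $h$ to $h'$ proves (1) for finite sums. For general $h$, it shows that the series attached to the truncations of $h$ converge in $\cR$. We define $u^h$ to be their limit. Both \eqref{eq:main} and (1) pass to the limit.

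For (2), let $P(w,s,x)$ be an irreducible polynomial vanishing on the sector. Substituting \eqref{eq:coordinates} gives a polynomial relation between $\chi$ and $s$ over $K$, which also passes to the limit. At $s=0$ this polynomial is $P(\chi+h,0,\xi)$, which is nonzero because $s$ does not divide $P$. Equation \eqref{eq:main} shows that $s_t\ne0$. Thus $K(s,\chi)$ has transcendence degree one over $K$ and contains $d\chi/ds=-t^{-2}$. It follows that $s$, $\chi$ and $u^h$ are algebraic over $K(t)$.
\end{proof}

Let $J'$ denote the derivative of $J$ with respect to $s$. We can rearrange \eqref{eq:main} as
\begin{equation}\label{eq:recursion}
 -\tfrac12(\theta^2-1)u=\cN(u):=
 \frac{J(\theta+1)V+(\partial_i\sigma)\theta X^i}{J-tVJ'+\partial_iX^i}-1.
\end{equation}
The right side has negative degree. It depends on $u$ only through $sB$, $\nabla u$ and their derivatives, all of which have negative degree. Changing $u$ by terms of degree at most $d<1$ therefore changes $\cN(u)$ by terms of degree less than $d$.

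\begin{lemma}\label{lem:laurent}
Every homogeneous component of $u^h$ is a Laurent polynomial in $t$. Writing $u^h=\sum_mu^h_mt^m$, we have $\deg u^h_m<0$ for $m\ne\pm1$. If $u^0_1=0$, then $u^0=0$.
\end{lemma}
\begin{proof}
Argue by descending induction on the degree. By \eqref{eq:recursion}, applying $\theta^2-1$ to a component gives a Laurent polynomial formed from the earlier components. The component is thus a Laurent polynomial plus multiples of $t^{\pm1}\log t$, and algebraicity excludes the logarithms. The degree bound follows from $\deg\cN(u)<0$. Since $u^0$ is real, $u^0_{-1}=\overline{u^0_1}$ at real points. If both vanish, the same induction gives $u^0=0$, because $\cN(0)=0$ when $h=0$.
\end{proof}

\subsection{A residue obstruction}

Assume from now on that the sector does not lie in a cylinder. Then $u^0_1\ne0$. A translation in $y$ adds a constant to $u^0_1$, so we may assume that its leading component is not constant. Put
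\[
 a=\deg u^0_1<1.
\]
Starting with $h=0$, repeatedly add to $h$ the leading component of $u^h_1$. By Lemma~\ref{lem:change}(1), this process converges to an admissible series $h$ with
\[
 u^h_1=0.
\]
Fix this $h$. It has the same leading component as $u^0_1$, and so $\deg B=a-2$.

\begin{proposition}\label{prop:nilpotent}
We have $\deg\tr B\le a-4$ and $\deg\det B\le2a-8$.
\end{proposition}
\begin{proof}
Put $\lambda=\min\{-\deg\tr B,-\frac12\deg\det B\}$, so that $\lambda\ge2-a>1$. Suppose that $\lambda<4-a$. Give a term $t^mc(\xi)$, with $c$ homogeneous of degree $d$, the weight $m\lambda+d$. Let $\cO$ be the ring of series whose components are Laurent polynomials in $t$ and whose terms all have weight at most zero.

We claim that $u=u^h$ belongs to $\cO$. First we estimate the terms in \eqref{eq:recursion} for an arbitrary $u\in\cO$ of degree less than one. By the choice of $\lambda$, the series $\sigma$, $J$, $J^{-1}$, $tJ'$ and $\tr(1-sB)$ lie in $\cO$. For $2\times2$ matrices, the Cayley--Hamilton identity gives
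\[
 J^2g^{-1}=\tr(1-sB)\operatorname{adj}(1-sB)-J\cdot1.
\]
The entries of $g^{-1}$ therefore have weight at most $\lambda+a-2<2$. Each derivative in $\xi$ lowers the weight by one. Hence
\begin{equation}\label{eq:negligible}
 V-1,\qquad \partial_iX^i,\qquad (\partial_i\sigma)\theta X^i
 \qquad\text{have negative weight},
\end{equation}
and $\cN(u)\in\cO$. For our solution, $u_1=0$ and $u_{-1}/t$ has negative weight. Its other terms are determined recursively by \eqref{eq:recursion}. This proves the claim.

Let $\tilde u$ be the part of $u$ of weight zero, and define $\tilde s$ and $\tilde\chi$ from it by \eqref{eq:legendre}. Write $\Bbbk$ for the field of algebraic meromorphic germs at $x_0$. Since degrees are bounded above, the powers of $t$ of any fixed weight are bounded below. Grouping terms by weight thus embeds the series with weight bounded above in a field $\Bbbk((t))((\rho))$, where the power of $\rho$ records the weight. This embedding takes $K(t)$ into $\Bbbk(t)((\rho))$. By Lemmas~\ref{lem:change}(2) and~\ref{lem:coefficients}, the series $\tilde u$, $\tilde s$ and $\tilde\chi$ are algebraic over $\Bbbk(t)$. The degree bounds in Lemma~\ref{lem:laurent}, together with $\lambda>1$, give $\tilde s\in t+t^2\Bbbk[[t]]$.

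The part of $J$ of weight zero is $\tilde J=1-j_1\tilde s+j_2\tilde s^2$, where $j_1,j_2\in\Bbbk$ are not both zero. By \eqref{eq:negligible}, the part of \eqref{eq:main} of weight zero is $\partial_t(t\tilde J)=\tilde J\tilde s_t$. Integrating, we obtain
\[
 t=\frac{F(\tilde s)}{F'(\tilde s)},\qquad
 \frac{d\tilde\chi}{d\tilde s}=-\Bigl(\frac{F'(\tilde s)}{F(\tilde s)}\Bigr)^2,
 \qquad F(s)=s-\tfrac12j_1s^2+\tfrac13j_2s^3.
\]
Thus $(F'/F)^2$ has an algebraic primitive. Taking a field trace gives a rational primitive, so all its residues vanish. The residue at $0$ is $-j_1$. Hence $j_1=0$ and $j_2\ne0$, and $F$ has three distinct roots $0,\alpha,-\alpha$. The residue at $\alpha$ is then $2(1/\alpha+1/(2\alpha))\ne0$, a contradiction.
\end{proof}

Put $z=\xi_1+i\xi_2$ and $\eta=\xi_1-i\xi_2$, and fix conjugate branches of their logarithms at $x_0$. Then
\[
 \tr B=2h_{z\eta},\qquad \det B=h_{z\eta}^2-h_{zz}h_{\eta\eta}.
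\]
By Proposition~\ref{prop:nilpotent}, the leading component of $h$ satisfies $h_{z\eta}=h_{zz}h_{\eta\eta}=0$. It is homogeneous of degree $a<1$ and is not constant. After reflecting the $x$-plane if necessary, we therefore have
\begin{equation}\label{eq:core}
 h=cz^a+\text{lower degrees},\qquad c\ne0,\quad a\ne0,\qquad \deg h_{\eta\eta}\le a-6.
\end{equation}
The last bound holds because $h_{zz}h_{\eta\eta}=h_{z\eta}^2-\det B$ has degree at most $2a-8$.

\section{Tubes around complex curves}\label{sec:complex}

It remains to exclude \eqref{eq:core}. We use the coordinates \eqref{eq:coordinates} for a function of $z$ alone, and regroup the expansion so that $t$ has the size of $\eta^2$.

\subsection{The monomials in the expansion}

For each $d$, choose a linear functional on the homogeneous germs of degree $d$ that takes the value one on $z^d$ and zero on every other monomial $z^i\eta^j$. Lemma~\ref{lem:change}(1) lets us choose, one degree at a time, a series
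\[
 f=cz^a+\cdots\in\F:=\C((z^{-1/N}))
\]
such that these functionals vanish on all components of $u^f_1$. In this section we write
\[
 u=u^f,\qquad q=f'',\qquad \gamma=a-1<0.
\]
Both $q$ and $q'$ are nonzero. By the same lemma and the reality of $u^0$, the leading component of $u_{-1}$ is $\bar c\,\eta^a$.

Now $J=1$ and $g=dz\,d\eta-sq\,dz^2$. Equation \eqref{eq:main} reads
\begin{equation}\label{eq:curve}
 (\theta+1)V+\sigma_z\,\theta X+\sigma_\eta\,\theta Y=s_t\,(1+X_z+Y_\eta),
\end{equation}
where
\[
 V=(1+u_zu_\eta+tq\sigma u_\eta^2)^{-1/2},\qquad X=Vu_\eta,\qquad Y=V(u_z+2tq\sigma u_\eta).
\]
Separating the linear terms gives
\begin{equation}\label{eq:linear}
 (\theta^2-1)u-4u_{z\eta}-4tq\,u_{\eta\eta}=Q(u).
\end{equation}
Every term of $Q(u)$ is a product of at least two factors obtained from $u$ by applying $\theta$, $\partial_z$ and $\partial_\eta$, together with some factors $tq$ or $tq'$. It contains at least one $\eta$-derivative, and at least two for each factor $tq$ or $tq'$.

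Give $t^mz^i\eta^j$ the \emph{weight} $2m+j$. Call a monomial $t^{-1}z^i$ \emph{inert}; each term on the left of \eqref{eq:linear} annihilates it. Put
\[
 e(m)=0\quad(m\ge1),\qquad e(0)=-1,\qquad e(m)=m\quad(m\le-1).
\]

\begin{lemma}\label{lem:support}
Each homogeneous component of $u$ is a finite linear combination of monomials $t^mz^i\eta^j$ with $i,j\in\frac1N\Z$. Each of these is inert or has weight at most $\gamma+e(m)$.

All monomials of $Q(u)$ have weight less than $\gamma$. They have weight less than $\gamma-1$ if $m\le1$ or if $\gamma\le-2$.
\end{lemma}
\begin{proof}
We first order the unknowns so that \eqref{eq:linear} is triangular. Give the degree-$d$ component of $u_m$ the \emph{level} $d-1$ if $m=\pm1$, and the level $d$ otherwise. Give the degree-$d$ component of $q$ the level $d+1$. All levels are negative, by Lemma~\ref{lem:laurent}.

Consider a product of components occurring in \eqref{eq:curve}. We claim that its degree is at most the sum of their levels, and is smaller by at least one if its power of $t$ is odd. There are three kinds of factors.
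\begin{itemize}
\item A first derivative in $z$ or $\eta$ of a component of $u_m$ has degree equal to its level when $m=\pm1$. Otherwise its degree is one less.
\item A term of $tq\sigma$ has degree one less than the sum of its levels, unless it involves $u_{-1}$. In that case equality holds and the power of $t$ is zero. Note that $u_1$ does not occur in $\sigma$.
\item A term of $s_t-1$ has degree equal to its level.
\end{itemize}
On the right of \eqref{eq:curve}, the additional derivative in $X_z+Y_\eta$ lowers the degree by one. On the left, each product has an even number of factors of the first kind and none of the third. If its degree is not lowered, its power of $t$ is therefore even. This proves the claim.

Let a component of $u_m$ have degree $d$ and level $\ell$. If $m\ne\pm1$, we recover it from the term $(\theta^2-1)u$ in degree $d$ of \eqref{eq:linear}. If $m=\pm1$, we recover its mixed derivative from the term $u_{z\eta}$ in degree $d-2$. By the claim, and because levels are negative, all other terms in these equations involve only components of level greater than $\ell$. We may thus use descending induction on the level.

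Next we estimate a monomial of $Q(u)$ with power $t^m$, assuming the assertion for its factors. Let their powers of $t$ be $m_1,\ldots,m_p$, so that $p\ge2$ and $\sum m_i\le m$. The factors $tq$ and $tq'$, together with the derivatives, do not increase the weight. At least one factor is not inert, and an inert factor has weight $e(-1)-1$. The weight is therefore at most
\begin{equation}\label{eq:weight}
 \gamma+\max(\gamma,-1)+\sum_ie(m_i).
\end{equation}
Moreover,
\[
 \sum_ie(m_i)\le e(m),\qquad\text{and}\qquad \sum_ie(m_i)\le e(m)-1\quad\text{if }m=\pm1.
\]
For $m\ge2$ this follows from $e\le0$. For $m=0,1$, some $m_i$ is nonpositive. For $m\le-1$, use $e(m_i)\le m_i$, with strict inequality if $m_i\ge0$, and $p\ge2$. The same two inequalities hold with $e(m-1)$ on the left, which handles $tq\,u_{\eta\eta}$.

This proves the inductive step for $m\ne\pm1$. For $m=\pm1$ we must invert $\partial_z\partial_\eta$ on homogeneous functions. This is an Euler equation in $z/\eta$, and its algebraic solutions are finite sums of monomials. Integration raises the weight by one, for which the preceding inequalities leave room. It remains to consider the solutions $z^d$ and $\eta^d$ of the homogeneous equation.

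In $u_{-1}$ the first gives an inert monomial. The second gives weight $d-2\le\gamma-1$, since $\deg u_{-1}=a$. In $u_1$, the choice of $f$ excludes $z^d$, including the constant term. Suppose that $\eta^d$ occurs in $u_1$ with $d>a-4$, so that $d\ne0,1$. By induction, every monomial of $u_1$ of degree at least $d$ has $\eta$-exponent equal to $d$ or at most $a-3$. Hence $\partial_\eta^2$ does not annihilate the leading component of $u_1$. By Lemma~\ref{lem:change}(1) and $u^h_1=0$, that component is also the leading component of $h-f$. Thus $\deg h_{\eta\eta}\ge d-2>a-6$, contrary to \eqref{eq:core}. We conclude that $d\le a-4$, so $t\eta^d$ has weight less than $\gamma$.

This completes the induction. The assertions about $Q(u)$ follow from \eqref{eq:weight}.
\end{proof}

Remove the inert monomials from $u$, and write the remaining part of weight $\omega$ as $U_\omega$. For fixed $\omega$ the powers of $t$ are bounded below, by Lemma~\ref{lem:support}. For fixed powers of $t$ and $\eta$, the powers of $z$ are bounded above. We may therefore regard $u$ as an element of $\F((T))((\eta^{-1/N}))$ and write
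\[
 U_\omega=\eta^\omega\Phi_\omega(T),\qquad T=16q\,t/\eta^2.
\]
By Lemma~\ref{lem:change}(2), $u$ is algebraic over $\F(t,\eta)$. Its inert part lies in this field. Lemma~\ref{lem:coefficients} now shows that
\begin{equation}\label{eq:algebraic}
 \text{every }\Phi_\omega\text{ is algebraic over }\F(T).
\end{equation}

\subsection{A hypergeometric obstruction}

We can now finish the argument by examining $\Phi_\gamma$ and $\Phi_{\gamma-1}$.

\begin{proposition}\label{prop:sector}
Every tubular sector is contained in a round cylinder.
\end{proposition}
\begin{proof}
Suppose otherwise, and keep the notation above. We first show that $U_\gamma\ne0$. Let $b_{-1},b_0,b_1\in\F$ be the coefficients in $u$ of $t^{-1}\eta^a$, $\eta^{a-2}$ and $t\eta^{a-3}$, respectively. Then $b_{-1}=\bar c+\cdots\ne0$. Compare the coefficients of $\eta^{a-2}$ and of $t\eta^{a-4}$ in \eqref{eq:linear}. By Lemma~\ref{lem:support}, $Q(u)$ contributes to neither, and $u_0$ has no term in $\eta^{a-1}$. We obtain
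\[
 b_0=-4a(a-1)q\,b_{-1},\qquad
 b_1'=-(a-2)q\,b_0=4a(a-1)(a-2)q^2b_{-1}\ne0.
\]

On functions of $T$ we have $\theta=T\partial_T$, and
\[
 (\theta^2-1-4tq\,\partial_\eta^2)(\eta^\omega\Phi)=\eta^\omega\cL_\omega\Phi,\qquad
 \cL_\omega=\theta^2-1-T\bigl(\theta-\tfrac\omega2\bigr)\bigl(\theta-\tfrac{\omega-1}2\bigr).
\]
The operator $\cL_\omega$ is singular only at $0$, $1$ and $\infty$. With $\delta=1-T$, it satisfies
\begin{equation}\label{eq:indicial}
 \cL_\omega\delta^\kappa=\kappa\bigl(\kappa-\omega-\tfrac12\bigr)\delta^{\kappa-1}+O(\delta^\kappa).
\end{equation}
By Lemma~\ref{lem:support}, $\Phi_\gamma$ contains only positive powers of $T$, and the part of \eqref{eq:linear} of weight $\gamma$ is $\cL_\gamma\Phi_\gamma=0$. Hence
\[
 \Phi_\gamma=p\,G(T),\qquad p=\frac{b_1}{16q}\ne0,\qquad
 G(T)=T\,{}_2F_1\bigl(\tfrac{3-a}2,\tfrac{4-a}2;3;T\bigr).
\]
The series $G$ has complex coefficients, so \eqref{eq:algebraic} makes it algebraic over $\C(T)$.

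Suppose first that $\gamma\notin\Z$. A nonzero Puiseux solution of $\cL_\gamma\Phi=0$ at the origin begins with $T$ or with $T^{-1}$. In the second case, the recursion for its coefficients gives $(\gamma+2)(\gamma+1)\gamma(\gamma-1)=0$, which is false. Every conjugate of $G$ is therefore a constant multiple of $G$, and some power of $G$ is rational. By \eqref{eq:indicial}, $G$ is a polynomial times $\delta^\kappa$, with $\kappa\in\{0,\gamma+\frac12\}$. The equation shows that its order of growth at infinity is $\gamma/2$ or $(\gamma-1)/2$. One of these numbers is thus congruent to $0$ or $\gamma+\frac12$ modulo $\Z$. Each of the four possibilities gives $\gamma\in\Z$, a contradiction.

Suppose now that $\gamma\in\Z$. Since $a<1$ and $a\ne0$, we have $a\le-1$ and $\gamma\le-2$. The $n$th coefficient of $G$ is asymptotic to a positive multiple of $n^{-a-1/2}$, so $G$ is unbounded as $T\uparrow1$. By \eqref{eq:indicial}, its Puiseux expansion there has order
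\[
 \mu=\gamma+\tfrac12<0
\]
in $\delta$. By Lemma~\ref{lem:support}, $Q(u)$ has no terms of weight $\gamma-1$. The part of \eqref{eq:linear} of that weight is consequently
\begin{equation}\label{eq:last}
 \cL_{\gamma-1}\Phi_{\gamma-1}=4\Bigl(p'+p\,\frac{q'}q\,\theta\Bigr)(\gamma-2\theta)G.
\end{equation}
Since $p$ and $q'$ are nonzero, the right side has order exactly $\mu-2$ in $\delta$.

By \eqref{eq:algebraic}, the chosen expansion of $G$ extends to an embedding of $\F(T,G,\Phi_{\gamma-1})$ in the field of Puiseux series in $\delta$ over $\overline\F$. This embedding commutes with $\partial_T$. Let $\kappa$ be the order of $\Phi_{\gamma-1}$. If $\kappa\notin\{0,\mu-1\}$, then \eqref{eq:indicial} shows that the left side of \eqref{eq:last} has order $\kappa-1\ne\mu-2$. If $\kappa\in\{0,\mu-1\}$, its order is greater than $\kappa-1\ge\mu-2$. Both cases contradict \eqref{eq:last}.
\end{proof}

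We restate the main theorem and assemble its proof.

\begin{maintheoremrepeat}
Let $M\subseteq\R^4$ be a connected, embedded, semialgebraic $C^2$ hypersurface with nonzero constant mean curvature.
\begin{enumerate}
\item If $M$ is closed in $\R^4$, then it is congruent to $S^3(r)$, $S^2(r)\times\R$ or $S^1(r)\times\R^2$.
\item If $M$ is an unbounded, relatively closed subset of the complement of a closed ball, then it is contained in a round cylinder.
\end{enumerate}
\end{maintheoremrepeat}
\begin{proof}
Normalize $H=1$. If $M$ is compact, it is a sphere by Alexandrov's theorem \cite{Alexandrov}. Otherwise it has an end. By Propositions~\ref{prop:ends} and~\ref{prop:sector}, an open part of that end lies in a round cylinder. Analyticity and connectedness place all of $M$ in the same cylinder. If $M$ is closed in $\R^4$, then it is open and closed in the cylinder, so the two coincide.
\end{proof}

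The second assertion allows singularities in a bounded region.

\begin{corollary}
Let $P$ be an irreducible real polynomial in four variables. Suppose that its zero set is unbounded and that the set $\{P=0,\ \nabla P=0\}\subseteq\R^4$ is bounded. If some nonempty open part of the regular locus has nonzero constant mean curvature, then $P$ is quadratic and its zero set is a round cylinder.
\end{corollary}
\begin{proof}
After a dilation, the mean curvature on the given open set is one. On the regular locus, the condition $H^2=1$ is the polynomial equation
\[
 \bigl(|\nabla P|^2\Delta P-\nabla^2P(\nabla P,\nabla P)\bigr)^2=|\nabla P|^6.
\]
Since $P$ is irreducible, it holds on the whole zero set. By Theorem~\ref{thm:main}(2), an end of the zero set lies in a round cylinder. Thus $P$ divides the irreducible quadratic polynomial defining that cylinder.
\end{proof}

\begin{thebibliography}{99}

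\bibitem{Alexandrov} A.~D. Alexandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. (4) \textbf{58} (1962), 303--315.

\bibitem{BBCF} J.~L.~M. Barbosa, L.~Birbrair, M.~P. do Carmo and A.~Fernandes, \emph{Globally subanalytic CMC surfaces in $\R^3$}, Electron. Res. Announc. Math. Sci. \textbf{21} (2014), 186--192.

\bibitem{BdC} J.~L.~M. Barbosa and M.~P. do Carmo, \emph{On regular algebraic surfaces of $\R^3$ with constant mean curvature}, J. Differential Geom. \textbf{102} (2016), 173--178.

\bibitem{BFH} A.~P. Barreto, F.~Fontenele and L.~Hartmann, \emph{On regular algebraic hypersurfaces with non-zero constant mean curvature in Euclidean spaces}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{152} (2022).

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BH} M.~Bordemann and J.~Hoppe, \emph{The dynamics of relativistic membranes. Reduction to 2-dimensional fluid dynamics}, Phys. Lett. B \textbf{317} (1993), 315--320.

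\bibitem{Breuning} P.~Breuning, \emph{Immersions with bounded second fundamental form}, J. Geom. Anal. \textbf{25} (2015), 1344--1386.

\bibitem{BD} C.~Bruce and A.~Dor-On, \emph{A proof of the Arveson--Douglas conjecture}, arXiv preprint, November 2026.

\bibitem{KKS} N.~Korevaar, R.~Kusner and B.~Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. \textbf{30} (1989), 465--503.

\bibitem{MMP} F.~Mahmoudi, R.~Mazzeo and F.~Pacard, \emph{Constant mean curvature hypersurfaces condensing on a submanifold}, Geom. Funct. Anal. \textbf{16} (2006), 924--958.

\bibitem{MR} S.~Montiel and A.~Ros, \emph{Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures}, in: Differential geometry, Pitman Monogr. Surveys Pure Appl. Math. \textbf{52}, Longman, 1991, 279--296.

\bibitem{Osserman} R.~Osserman, \emph{A survey of minimal surfaces}, second edition, Dover, 1986.

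\bibitem{PT} O.~Perdomo and V.~G. Tkachev, \emph{Algebraic CMC hypersurfaces of order 3 in Euclidean spaces}, J. Geom. \textbf{110} (2019).

\bibitem{Sampaio} J.~E. Sampaio, \emph{Globally subanalytic CMC surfaces in $\R^3$ with singularities}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{151} (2021), 407--424.

\bibitem{Schoen} R.~Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. \textbf{18} (1983), 791--809.

\end{thebibliography}

\end{document}
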